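\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

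\title{Quaternions and a counting proof of the Du--Yang identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the identities of Du and Yang between genus averages of Eichler orders and degrees of Hecke correspondences on Shimura curves. It rests on a translation invariance of the genus average and on two elementary counts. No modular form, local density or mass formula is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

The purpose of this paper is to prove, by counting, four identities between different quaternion algebras which Du and Yang \cite{DY} obtained from the Siegel--Weil formula.

For a square-free integer $D\ge 1$, write $B=B(D)$ for the quaternion algebra over $\Q$ of discriminant $D$, and $\det$ for its reduced norm. Given $N\ge 1$ prime to $D$, choose an Eichler order $\OO_D(N)\subset B$ of conductor $N$. If the number of prime factors of $D$ is odd, then $\det$ is positive definite, and we consider the genus average
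$$
r_{D,N}(m)=\bigg(\sum_{L}\frac1{|\Aut(L)|}\bigg)^{-1}\sum_{L}\frac{|\{x\in L:\ \det x=m\}|}{|\Aut(L)|},
$$
where $L$ runs over the set $\gen(\OO_D(N))$ of isometry classes in the genus of $(\OO_D(N),\det)$. The main theorem of \cite{DY} is the following.

\begin{theorem}[Du--Yang] \label{theo1}
Suppose that $D$ is square-free with an even number of prime factors, that $p,q\nmid D$ are distinct primes, and that $(N,Dpq)=1$. Then for all $m\ge1$,
$$
-\frac{2}{q-1} r_{Dp, N}(m) + \frac{q+1}{q-1} r_{Dp, Nq}(m)
=-\frac{2}{p-1} r_{Dq, N}(m) + \frac{p+1}{p-1} r_{Dq, Np}(m).
$$
\end{theorem}

If the number of prime factors of $D$ is even, fix an isomorphism $B\otimes\R\cong M_2(\R)$. The norm one group $\Gamma_0^D(N)$ of $\OO_D(N)$ then acts on the upper half plane $\HH$, with quotient the Shimura curve $X_0^D(N)$. The equations $z_1=xz_2$, for $x\in\OO_D(N)$ of norm $m$, define the Hecke correspondence $T_{D,N}(m)$. Its fiber over a general point $[z_1]$ consists of the points $[x^{-1}z_1]$, one for each coset $x\Gamma_0^D(N)$. In the degree, $x$ and $-x$ are counted separately:
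\begin{equation}\label{eq:degree}
\deg T_{D,N}(m)=2\,\big|\{x\in\OO_D(N):\ \det x=m\}/\Gamma_0^D(N)\big|.
\end{equation}
(This multiplicity is not spelled out in \cite{DY}; see Remark \ref{rem:two}.) As in \cite{DY}, put
$$
r'_{D,N}(m)=\frac{\deg T_{D,N}(m)}{\vol(X_0^D(N),\Omega_0)},\qquad \Omega_0=-\frac1{4\pi}\,\frac{dx\wedge dy}{y^2}.
$$
The same method gives the other three theorems of \cite{DY}.

\begin{theorem}[Du--Yang] \label{theo2}
Suppose that $D$ is square-free with an odd number of prime factors, that $p,q\nmid D$ are distinct primes, and that $(N,Dpq)=1$. Then for all $m\ge1$,
$$
-\frac{2}{q-1} r'_{Dp, N}(m) + \frac{q+1}{q-1} r'_{Dp, Nq}(m)
=-\frac{2}{p-1} r'_{Dq, N}(m) + \frac{p+1}{p-1} r'_{Dq, Np}(m).
$$
\end{theorem}

\begin{theorem}[Du--Yang] \label{theo3}
Suppose that $D$ is square-free with an odd number of prime factors, that $p\nmid D$ is a prime, and that $(N,Dp)=1$. Then for all $m\ge1$,
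$$
r'_{Dp, N}(m)= -\frac{2}{p-1} r_{D, N}(m) + \frac{p+1}{p-1} r_{D, Np}(m).
$$
\end{theorem}

\begin{theorem}[Du--Yang] \label{theo4}
Suppose that $D>1$ is square-free with an even number of prime factors, that $p\nmid D$ is a prime, and that $(N,Dp)=1$. Then for all $m\ge1$,
$$
r_{Dp, N}(m)= -\frac{2}{p-1} r'_{D, N}(m) + \frac{p+1}{p-1} r'_{D, Np}(m).
$$
\end{theorem}

The proofs in \cite{DY} match Schwartz functions under the Weil representation and apply the Siegel--Weil formula of Kudla and Rallis. In the indefinite case they also need Kudla's geometric evaluation of the theta integral \cite{Ku}. Du \cite{Du} later gave a second proof, from closed formulas found with the Siegel--Weil formula and local Whittaker functions. One could also reach closed formulas through Siegel's product of local densities, or through Brandt matrices, Eichler's mass formula and the area formula for Shimura curves. Each of these routes depends on a global theorem that evaluates the terms.

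We do not evaluate the terms. We show that the two sides of each identity, as functions of $m$, are multiples of one and the same sequence. To see that the multiples agree, we sum over $m\le X$. For Theorem \ref{theo1}, this amounts to counting lattice points in a ball. Apart from the basic structure of quaternion orders, the only global arithmetic results quoted for that theorem are the finiteness of a genus and Meyer's theorem on forms in five variables. For the other three we add strong approximation and the compactness of $X_0^D(N)$.

Section \ref{sect:prelim} collects notation and standard facts. Section \ref{sect:cosets} compares coset numbers in the matrix and division algebras, and derives a criterion which takes the place of the matching principle. We apply it to definite quaternions in Section \ref{sect:definite} to prove Theorem \ref{theo1}, and to indefinite ones in Section \ref{sect:indefinite} to prove Theorems \ref{theo2}--\ref{theo4}.

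The ingredients have classical sources. Viewing an average of lattice point counts as an invariant measure is the idea of Weil's treatment \cite{We} of Siegel's mean value theorem \cite{Si}. The proportionality that we get from it is, in substance, the constancy of the row sums of Brandt matrices (see \cite{Gr}). The coset numbers of Section \ref{sect:cosets} count locally principal ideals of given norm, and such counts are known (see \cite{Br}). Finding a constant by counting lattice points goes back to Dirichlet and underlies the usual proof of Eichler's mass formula. It is used for Siegel's formula in \cite{ERS} and for volumes of arithmetic quotients in \cite{GG}. What we add is the observation that these ideas give the identities directly, with no mass or area computed and no description of the genus by ideal classes.

\section{Preliminaries} \label{sect:prelim}

Write $\hat\Z=\prod_\ell\Z_\ell$ and $\hat M=M\otimes\hat\Z$, and let $x\mapsto x^\iota$ be the main involution. For a subset $R$ of $B$, $B_\ell$ or $\hat B$, and an integer $m\ge1$, set
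$$
R[m]=\{x\in R:\ \det x=m\},\qquad R^1=R[1].
$$
An element of $\hat B[m]$ is invertible in $\hat B$, with inverse $x^\iota/m$.

We recall the structure of $\OO=\OO_D(N)$ from \cite[Chapters 13, 15, 23]{Vo}. For $\ell\mid D$, the reduced norm of the division algebra $B_\ell$ is onto $\Q_\ell$, and $\OO_\ell=\{x\in B_\ell:\det x\in\Z_\ell\}$. For $\ell\nmid D$, one can identify $B_\ell$ with $M_2(\Q_\ell)$ so that $\OO_\ell=\kzxz{\Z_\ell}{\Z_\ell}{N\Z_\ell}{\Z_\ell}$. In particular, the genus of $\OO$ depends only on $D$ and $N$. So does the number
\begin{equation}\label{eq:b}
b_{D,N}(m)=\big|\hat\OO[m]/\hat\OO^1\big|,
\end{equation}
which is finite because the cosets are open in the compact set $\hat\OO[m]$. Note that $b_{D,N}(1)=1$.

The bilinear form $\tr(xy^\iota)$ has Gram determinant $(DN)^2$ on $\OO$, hence on each lattice $L$ in its genus. Choose real-linear coordinates $(\alpha,\beta)\in\C^2$ on $B\otimes\R$ with $\det=|\alpha|^2\pm|\beta|^2$. In these coordinates the form has matrix $\diag(2,2,\pm2,\pm2)$, so $L$ has covolume $DN/4$ for Lebesgue measure. Thus, if $C\subset B\otimes\R$ is bounded with boundary of measure zero, Riemann sums give
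\begin{equation}\label{eq:count}
\lim_{X\to\infty}X^{-2}\,\big|L\cap\sqrt X\,C\big|=\frac{4\vol(C)}{DN}.
\end{equation}

Meyer's theorem \cite[Chapter IV, \S3.2]{Se} says that an indefinite rational quadratic form in five variables has a nontrivial rational zero. Apply it to $\det x-mt^2$. If $D>1$, then $\det$ is anisotropic, so $t\neq0$ at such a zero. Hence
\begin{equation}\label{eq:norm}
B[m]\ne\emptyset\qquad\text{for all } m\ge1.
\end{equation}
For $D=1$ this is obvious.

\section{Counting cosets in quaternions} \label{sect:cosets}

\subsection{The local case}
Fix a prime $p$. Let $R_0=M_2(\Z_p)$, let $R_1=\kzxz{\Z_p}{\Z_p}{p\Z_p}{\Z_p}$, and let $R_{ra}$ be the maximal order of the division quaternion algebra over $\Q_p$. For each of these orders put $n(R,m)=|R[m]/R^1|$.

\begin{lemma}\label{lem:local}
One has $[R_0^1:R_1^1]=p+1$, and for all $m\ge1$,
$$
2\,n(R_0,m)-n(R_1,m)=1=n(R_{ra},m).
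$$
\end{lemma}

\begin{proof}
The group $R_0^1=\SL_2(\Z_p)$ acts transitively on $\mathbb P^1(\mathbb F_p)$ with stabilizer $R_1^1$, which gives the index. The set $R_{ra}[m]$ is not empty, and it is a single coset because $R_{ra}$ contains every element of norm one.

Let $\Lambda=\Z_p^2$ and $\Lambda'=\Z_p\oplus p\Z_p$. Then $R_0$ consists of the matrices with $x\Lambda\subset\Lambda$, and $R_1$ of those for which also $x\Lambda'\subset\Lambda'$. Put $k=\ord_pm$. The maps $x\mapsto x\Lambda$ and $x\mapsto(x\Lambda,x\Lambda')$ give bijections
\begin{align*}
R_0[m]/R_0^1&\cong\{M\subset\Lambda:\ [\Lambda:M]=p^k\},\\
R_1[m]/R_1^1&\cong\{M'\subset M\subset\Lambda:\ [\Lambda:M]=p^k,\ [M:M']=p,\ M'\subset\Lambda'\}.
\end{align*}
Indeed, if $x$ and $y$ have the same image, then $x^{-1}y$ has determinant one and preserves $\Lambda$ (respectively $\Lambda$ and $\Lambda'$). For surjectivity, choose a basis $e_1,e_2$ of $M$, in the second case such that $e_1,pe_2$ is a basis of $M'$. After scaling $e_1$ by a unit, the matrix with columns $e_1,e_2$ has determinant $m$ and the required image.

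By the Hermite normal form, a lattice of rank two has $s_k=1+p+\dots+p^k$ sublattices of index $p^k$. So there are $s_k$ lattices $M$, of which $s_{k-1}$ lie in $\Lambda'$ (with $s_{-1}=0$). If $M\subset\Lambda'$, there are $p+1$ choices of $M'$. Otherwise the only choice is $M'=M\cap\Lambda'$. Therefore $n(R_0,m)=s_k$ and $n(R_1,m)=s_k+ps_{k-1}=2s_k-1$.
\end{proof}

\subsection{The global case}
Let $p\nmid DN$. The orders $\OO_D(N)$, $\OO_D(Np)$ and $\OO_{Dp}(N)$ have isomorphic completions away from $p$, while at $p$ they are $R_0$, $R_1$ and $R_{ra}$. So Lemma \ref{lem:local} gives
\begin{equation}\label{eq:global}
b_{Dp,N}=2\,b_{D,N}-b_{D,Np}.
\end{equation}
If we choose $\OO_D(Np)$ inside $\OO_D(N)$, it also gives
\begin{equation}\label{eq:index}
[\hat\OO_D(N)^1:\hat\OO_D(Np)^1]=p+1.
\end{equation}

\begin{definition}
Put $\epsilon(D)=1$ if $B(D)$ is definite and $\epsilon(D)=-1$ otherwise. A sequence $f=(f(m))_{m\ge1}$ has \emph{type} $(D,N)$ if it is a constant multiple of $b_{D,N}$ and
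$$
\lim_{X\to\infty}X^{-2}\sum_{m\le X}f(m)=\epsilon(D)\,\frac{2\pi^2}{DN}.
$$
\end{definition}

\begin{proposition}\label{prop:type}
(1) Two sequences of the same type are equal.

(2) Let $p\nmid DN$ be a prime. If $f$ has type $(D,N)$, $g$ has type $(D,Np)$, and $f(1)=(p+1)g(1)$, then $-\frac2{p-1}f+\frac{p+1}{p-1}g$ has type $(Dp,N)$.
\end{proposition}

\begin{proof}
(1) The two sequences are proportional and give the same nonzero limit.

(2) We have $f=f(1)b_{D,N}$ and $(p+1)g=f(1)b_{D,Np}$. By \eqref{eq:global}, the combination equals $-\frac{f(1)}{p-1}b_{Dp,N}$. It gives the limit
$$
\epsilon(D)\,\frac{2\pi^2}{DN}\Big(-\frac2{p-1}+\frac{p+1}{p(p-1)}\Big)
=-\epsilon(D)\,\frac{2\pi^2}{DpN},
$$
and $\epsilon(Dp)=-\epsilon(D)$.
\end{proof}

\section{Definite quaternions and representation numbers} \label{sect:definite}

In this section $B=B(D)$ is definite and $\OO=\OO_D(N)$. Let $G$ and $\hat G$ be the groups of rational and of finite adelic points of the orthogonal group of $(B,\det)$. Let $K\subset\hat G$ be the stabilizer of $\hat\OO$, a compact open subgroup.

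We first write the genus average as an integral, in the usual way. The map $h\mapsto L_h=B\cap h\hat\OO$ identifies $G\backslash\hat G/K$ with $\gen(\OO)$, which is a finite set \cite[Chapter 9]{Ca}. The groups $G\cap hKh^{-1}=\Aut(L_h)$ are finite. So $G$ is discrete and cocompact in $\hat G$, and $G\backslash\hat G$ carries a unique right $\hat G$-invariant probability measure $dh$. The $K$-orbit of $Gh$ has measure proportional to $1/|\Aut(L_h)|$. For a compact set $S\subset\hat B$, define
$$
\mu(S)=\int_{G\backslash\hat G}|B\cap hS|\,dh\ \in[0,\infty].
$$
The function $\mu$ is additive on disjoint sets and does not depend on $N$. Since $B\cap h(\hat\OO[m])=L_h[m]$, the definition of the genus average reads
\begin{equation}\label{eq:average}
r_{D,N}(m)=\mu(\hat\OO[m]).
\end{equation}

\begin{lemma}\label{lem:invariance}
One has $\mu(xS)=\mu(S)$ for all $m\ge1$, all $x\in\hat B[m]$ and all compact $S\subset\hat B$.
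\end{lemma}

\begin{proof}
By \eqref{eq:norm} we can write $x=au$ with $a\in B[m]$ and $u\in\hat B^1$. We treat the two factors separately, viewing them as operators of left multiplication.

The operator $u$ lies in $\hat G$. So $\mu(uS)=\mu(S)$ by the invariance of $dh$.

The operator $a$ is a rational similitude. Hence $h\mapsto a^{-1}ha$ is an automorphism of the topological group $\hat G$ which maps $G$ onto $G$. By uniqueness, it preserves $dh$. As $a^{-1}B=B$, we have
$$
|B\cap h(aS)|=|B\cap(a^{-1}ha)S|,
$$
and integration gives $\mu(aS)=\mu(S)$.
\end{proof}

\begin{proposition}\label{prop:definite}
The sequence $r_{D,N}$ has type $(D,N)$, and $r_{D,N}(1)=(p+1)\,r_{D,Np}(1)$ for every prime $p\nmid DN$.
\end{proposition}

\begin{proof}
The set $\hat\OO[m]$ is a disjoint union of $b_{D,N}(m)$ cosets $x\hat\OO^1$. So \eqref{eq:average} and Lemma \ref{lem:invariance} give
$$
r_{D,N}(m)=b_{D,N}(m)\,\mu(\hat\OO^1)=b_{D,N}(m)\,r_{D,N}(1).
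$$
In the same way, \eqref{eq:index} gives $r_{D,N}(1)=(p+1)\,r_{D,Np}(1)$.

The ball $\{\det x\le1\}$ has volume $\pi^2/2$. By \eqref{eq:count},
$$
\lim_{X\to\infty}X^{-2}\sum_{m\le X}|L[m]|=\frac{2\pi^2}{DN}
$$
for each of the finitely many $L\in\gen(\OO)$. The same then holds for their weighted average $r_{D,N}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo1}}: The algebras $B(Dp)$ and $B(Dq)$ are definite. By Propositions \ref{prop:definite} and \ref{prop:type}(2), both sides of the identity have type $(Dpq,N)$. By Proposition \ref{prop:type}(1), they are equal. \qed

\section{Indefinite quaternions and Hecke correspondences} \label{sect:indefinite}

Now let $B=B(D)$ be indefinite with $D>1$, and put $\OO=\OO_D(N)$ and $\Gamma=\OO^1=\Gamma_0^D(N)$. We use two standard facts. First, $B^1$ is dense in $\hat B^1$ (strong approximation, \cite[Chapter 28]{Vo}). Second, $\Gamma$ is discrete and cocompact in $\SL_2(\R)$, so that $\Gamma/\{\pm1\}$ has a compact fundamental polygon $F$ with finitely many sides \cite[Chapters 37, 38]{Vo}. Let $A$ be the hyperbolic area of $F$; its value will not be needed. By definition,
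\begin{equation}\label{eq:rprime}
r'_{D,N}(m)=-\frac{4\pi}{A}\deg T_{D,N}(m)=-\frac{8\pi}{A}\,\big|\OO[m]/\Gamma\big|.
\end{equation}

\begin{proposition}\label{prop:indefinite}
The sequence $r'_{D,N}$ has type $(D,N)$; in particular, it does not depend on the choice of $\OO$. Moreover, $r'_{D,N}(1)=(p+1)\,r'_{D,Np}(1)$ for every prime $p\nmid DN$.
\end{proposition}

\begin{proof}
The natural map $\OO[m]/\Gamma\to\hat\OO[m]/\hat\OO^1$ is injective, because $B\cap\hat\OO^1=\Gamma$. To see that it is onto, let $x\in\hat\OO[m]$ and pick $a\in B[m]$ by \eqref{eq:norm}. The open subset $a^{-1}x\hat\OO^1$ of $\hat B^1$ contains some $u\in B^1$, and then $au\in B\cap x\hat\OO^1\subset\OO[m]$. Hence $r'_{D,N}=-\frac{8\pi}{A}\,b_{D,N}$.

Strong approximation also shows that $\Gamma$ is dense in $\hat\OO^1$. So, for $\OO_D(Np)\subset\OO$, the index of $\Gamma_0^D(Np)$ in $\Gamma$ is $p+1$ by \eqref{eq:index}. Both groups contain $-1$, so passing from $N$ to $Np$ multiplies $A$ by $p+1$. This gives the relation at $m=1$.

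It remains to find the limit. The Cayley transform identifies $\HH$ with the unit disc, and $B\otimes\R$ with the algebra of matrices
$$
x=\kzxz{\alpha}{\beta}{\bar\beta}{\bar\alpha},\qquad \det x=|\alpha|^2-|\beta|^2.
$$
If $\det x>0$, then $x$ sends $0$ to the point $w=\beta/\bar\alpha$ of the disc, and $\det x=|\alpha|^2(1-|w|^2)$. Let
$$
C=\{x:\ 0<\det x\le1,\ x(0)\in F\},
$$
and define $C'$ in the same way with the interior of $F$. As $F$ is a compact polygon, both sets are bounded, their boundaries have measure zero, and their volumes agree. Write $d\alpha$, $d\beta$, $dw$ for Lebesgue measure on $\C$. For fixed $\alpha$ we have $d\beta=|\alpha|^2dw$, and the hyperbolic area element is $4(1-|w|^2)^{-2}dw$. So
$$
\vol(C)=\int_F\int_{|\alpha|^2\le(1-|w|^2)^{-1}}|\alpha|^2\,d\alpha\,dw
=\frac\pi2\int_F\frac{dw}{(1-|w|^2)^2}=\frac{\pi A}{8}.
$$

An orbit $\Gamma x$ with $0<\det x\le X$ has at least two points in $\sqrt X\,C$ and at most two in $\sqrt X\,C'$, since $F$ is a fundamental domain for $\Gamma/\{\pm1\}$. The main involution gives $|\Gamma\backslash\OO[m]|=|\OO[m]/\Gamma|$. Hence, by \eqref{eq:degree},
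$$
\big|\OO\cap\sqrt X\,C'\big|\le\sum_{m\le X}\deg T_{D,N}(m)\le\big|\OO\cap\sqrt X\,C\big|.
$$
Now \eqref{eq:count} and \eqref{eq:rprime} yield
$$
\lim_{X\to\infty}X^{-2}\sum_{m\le X}r'_{D,N}(m)=-\frac{4\pi}{A}\cdot\frac4{DN}\cdot\frac{\pi A}8=-\frac{2\pi^2}{DN},
$$
as required.
\end{proof}

\noindent{\bf Proof of Theorems \ref{theo2}, \ref{theo3} and \ref{theo4}}: Every discriminant occurring in these theorems is greater than $1$, so Proposition \ref{prop:definite} or \ref{prop:indefinite} applies to each term. By Proposition \ref{prop:type}(2), both sides have type $(Dpq,N)$ in Theorem \ref{theo2}, and type $(Dp,N)$ in Theorems \ref{theo3} and \ref{theo4}. Proposition \ref{prop:type}(1) completes the proof. \qed

\begin{remark}\label{rem:two}
In \cite{DY}, $T_{D,N}(m)$ is introduced as a set. The degree of that reduced correspondence is half of \eqref{eq:degree}. The choice does not affect Theorems \ref{theo1} and \ref{theo2}. In Theorems \ref{theo3} and \ref{theo4} both sides are nonzero at $m=1$, so these two would fail by a factor of $2$ with the reduced degree. The normalization \eqref{eq:degree} is therefore forced. It agrees with the introduction of \cite{Du}, where for $D=1$ the number of cosets is given as $\frac12\deg T_{D,N}(m)$.
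\end{remark}

\end{document}
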